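\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\eps{\varepsilon}

\begin{document}

\title{The maximal rank of elliptic curves over $\F_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest rank of a non-isotrivial elliptic curve over
$\F_q(t)$ with conductor of degree at most $n$ has order of magnitude
$n/(1+\log_q n)$, uniformly in $q$ and $n$. For every odd $q\ge 8n^2$
it is at least $n/3-5$. For fixed $q$ we obtain an asymptotic formula as
$n\to\infty$, which by results of A.~Brumer and D.~Ulmer was known along a
sparse sequence of $n$.
\end{abstract}

\section{Introduction}

\subsection{Background}

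For a prime power $q$ and an integer $n\ge4$, let $r_q(n)$ be the largest
Mordell--Weil rank of a non-isotrivial elliptic curve over $\F_q(t)$ whose
conductor has degree at most $n$. Two upper bounds are classical. The rank is
at most the degree of the $L$-function, so
\begin{equation}
\label{eq:geometric}
r_q(n)\le n-4.
\end{equation}
When $n$ is large compared with $q$, Brumer~\cite{Bru} obtains from the
explicit formula the stronger bound
\begin{equation}
\label{eq:Brumer}
r_q(n)\le (1+o(1))\frac{n}{2\log_q n}.
\end{equation}

In the other direction, Tate and Shafarevich~\cite{TS} found isotrivial curves
of arbitrarily large rank, and Ulmer~\cite{Ulm1} found non-isotrivial ones.
Write $\ell_q(e)$ for the multiplicative order of $q$ modulo $e$. Ulmer shows
that if $d\mid q^k+1$ for some $k\ge1$, then the non-isotrivial curve
\begin{equation}
\label{eq:Ulmer curve}
y^2+xy=x^3-t^d
\end{equation}
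has conductor of degree at most $d+3$ and rank
\begin{equation}
\label{eq:Ulmer rank}
\sum_{e\mid d}\frac{\varphi(e)}{\ell_q(e)}+O(1)
\end{equation}
over $\F_q(t)$, see~\cite[Section~2 and Theorem~9.2]{Ulm1}. With $d=q^k+1$
this gives equality in~\eqref{eq:Brumer} along the sequence $n=q^k+4$.

Many further families of large rank are now known, for example those of
Berger~\cite{Ber}, Occhipinti~\cite{Occ}, Ulmer~\cite{Ulm3},
Concei\c c\~ao, Hall and Ulmer~\cite{CHU}, and Pries and Ulmer~\cite{PU}.
They arise from Kummer or Artin--Schreier extensions of $\F_q(t)$, and
so they tie the conductor to the arithmetic of $q$. An Artin--Schreier
extension has degree at least the characteristic. In a Kummer extension of
degree $d$, the rank produced is governed by the sum in~\eqref{eq:Ulmer rank}.
But for each $n$ there are infinitely many primes $q$ having the largest
possible order modulo every $e\le n$, and for them this sum is $o(n)$ for all
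$d\le n$. These constructions therefore leave open whether~\eqref{eq:geometric}
and~\eqref{eq:Brumer} describe the size of $r_q(n)$ for general $q$ and $n$.

\subsection{Our results}

We show that they do, up to an absolute constant.

\begin{theorem}
\label{thm:Uniform}
There are absolute positive constants $c_1$, $c_2$, $n_0$ such that for every
prime power $q$ and every $n\ge n_0$,
\begin{equation}
\label{eq:order}
c_1\frac{n}{1+\log_q n}\le r_q(n)\le c_2\frac{n}{1+\log_q n}.
\end{equation}
Moreover, if $n\ge10$ and $q\ge 8n^2$ is odd, then
\begin{equation}
\label{eq:third}
r_q(n)\ge \frac n3-5.
\end{equation}
\end{theorem}

Equivalently to~\eqref{eq:order}, the least conductor degree at which the rank
reaches a given large $r$ has order $r(1+\log_q r)$ over every finite field.

In odd characteristic we use isogenies of an auxiliary elliptic curve $C/\F_q$
in place of Kummer extensions. As in Lenstra's factoring method~\cite{Len}, the
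gain is that $\#C(\F_q)$ can be chosen, while $q-1$ cannot. Our points are
explicit and are built from the Frobenius endomorphism of $C$. The idea of
obtaining points from the graph of Frobenius and its translates is used for the
multiplicative and additive groups in~\cite{CHU,Occ,PU,Ulm3}. Our construction
in characteristic $2$ is of the additive kind considered in~\cite{Elk,PU}.

For a fixed field we can say more: the bound~\eqref{eq:Brumer} is attained as
$n$ tends to infinity through all integers.

\begin{theorem}
\label{thm:Asymptotic}
For every prime power $q$ and every $\eps>0$,
$$
r_q(n)=\frac{n}{2\log_q n}+O_{q,\eps}\left(\frac{n}{(\log n)^{2-\eps}}\right).
$$
\end{theorem}

Here we apply~\eqref{eq:Ulmer rank} to specially constructed integers $d$ with
$\ell_q(d)$ small. This technique appears in Pomerance and
Shparlinski~\cite{PS}, where $\ell_q(d)=d^{o(1)}$. We need
$\ell_q(d)\le(2+o(1))\log_q d$, and we also need $d$ to have a prescribed size.

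We do not determine the best constant in~\eqref{eq:third}. Also, the points
behind~\eqref{eq:third} are built from maps whose degree grows with $q$, so
they give no information about ranks over $\Q(t)$.

\section{Preparations}

\subsection{Notation}

We write $\log_q$ for the logarithm to base $q$, $\varphi$ and $\mu$ for the
functions of Euler and M\"obius, $\Phi_m$ for the $m$th cyclotomic polynomial,
and $\{z\}$ for the fractional part of $z$. The origin of an elliptic curve $C$
is $O$, and $C[m]$ is its group of geometric $m$-torsion points. Implied
constants are absolute, except in Section~\ref{sec:Asymptotic}, where they may
depend on $q$ and $\eps$.

\subsection{The explicit formula}

We recall Brumer's argument in a form that is uniform in $q$.

\begin{lemma}
\label{lem:upper}
For every integer $K\ge1$ we have
$$
r_q(n)\le \frac{n+21q^{(K-1)/2}}{K}.
$$
\end{lemma}

\begin{proof}
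Let $E/\F_q(t)$ be non-isotrivial, of rank $r$ and conductor degree at most $n$.
Its $L$-function is a polynomial $\prod_j(1-qe^{i\theta_j}Z)$ of degree at most
$n-4$, with $\theta_j$ real. By Tate~\cite{Tate}, at least $r$ of the
$\theta_j$ vanish modulo $2\pi$. See~\cite[Lecture~1]{Ulm2} for these facts.
By the Euler product, $-q^m\sum_je^{im\theta_j}$ is a sum of $q^m+1$ local
traces, each of absolute value at most $2q^{m/2}$. Hence
$|\sum_je^{im\theta_j}|\le3q^{m/2}$ for $m\ge1$. The Fej\'er kernel
$\sum_{|m|<K}(1-|m|/K)e^{im\theta}$ is nonnegative and equals $K$ at
$\theta=0$. Summing it over the $\theta_j$ gives
$$
Kr\le n+6\sum_{1\le m<K}q^{m/2}\le n+21q^{(K-1)/2},
$$
as required.
\end{proof}

\subsection{Translates of a point}

The torsion subgroup of a finitely generated group of points on an elliptic
curve is generated by two elements. This gives the following criterion.

\begin{lemma}
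\label{lem:independent}
If a finitely generated group of points on an elliptic curve has
$(\Z/2\Z)^m$ as a quotient, then its rank is at least $m-2$.
\end{lemma}

Now let $\cG$ be either an elliptic curve or the additive group over $\F_q$.
Let $G\subset\cG(\F_{q^k})$ be a subgroup stable under the $q$-power Frobenius,
and let $H$ be a subgroup of $G\cap\cG(\F_q)$. The group $G$ acts by
translation on the function field $L=\F_{q^k}(\cG)$. Let $E$ be an elliptic
curve over $\F_q(\cG)$ whose coefficients are fixed by $G$. Then $G$ acts on
$E(L)$, and we write $P^S$ for the translate $R\mapsto P(R+S)$ of a point $P$
by $S\in G$.

\begin{lemma}
\label{lem:descend}
Suppose that $Q\in E(\F_q(\cG))$ is fixed by $H$, and that the points $Q^S$,
$S\in G$, generate a group of rank $\rho$. Then $E$ has rank at least $\rho/k$
over $\F_q(\cG)^H$.
\end{lemma}

\begin{proof}
Let $V\subset E(L^H)\otimes\C$ be the span of the $Q^S$. For each character
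$\chi$ of $G$ put $Q_\chi=\sum_{S\in G}\chi(S)Q^S$. These vectors span $V$ and
lie in distinct eigenspaces of $G$, so the nonzero ones form a basis, with
$\rho$ elements.

Let $\sigma$ be the Frobenius generator of the Galois group of $L/\F_q(\cG)$,
acting $\C$-linearly on $V$. We have $\sigma(Q^S)=Q^{\sigma S}$, so
$\sigma(Q_\chi)=Q_{\chi\circ\sigma^{-1}}$. Thus $\sigma$ permutes our basis in
orbits of length at most $k$. The orbit sums are at least $\rho/k$ independent
vectors in $(E(L^H)\otimes\C)^\sigma=E(\F_q(\cG)^H)\otimes\C$.
\end{proof}

\subsection{Curves in odd characteristic}

In this subsection $q$ is odd and
$$
C:\quad y^2=(x-e_1)(x-e_2)(x-e_3)
$$
is an elliptic curve with $e_1,e_2,e_3\in\F_q$. We put $T_i=(e_i,0)$.

\begin{proposition}
\label{prop:odd}
Let $H$ be a subgroup of $C(\F_q)$ of odd order.
\begin{itemize}
\item[(i)] Let $k\ge1$ and $d=\#C(\F_{q^k})/\#H$. There is a non-isotrivial
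elliptic curve over $\F_q(t)$ with conductor of degree at most $3d/2+8$ and
rank at least $d/(8k)-1$.
\item[(ii)] Suppose that $\#C(\F_q)\equiv4\pmod8$, and let
$d=\#C(\F_q)/(4\,\#H)$. There is such a curve with conductor of degree at most
$3d/2+8$ and rank at least $d/2-1$.
\end{itemize}
\end{proposition}

We treat the two parts together, taking $\kappa=2$ in~(i) and $\kappa=k=1$
in~(ii). Let $\pi$ be the $q^k$-power Frobenius endomorphism of $C$. Since
$1\pm\pi$ annihilate $C[2]$, both $(1+\pi)/2$ and $(1-\pi)/2$ are endomorphisms
of $C$ over $\F_q$. Define the separable isogenies
$$
\alpha=\kappa\,\frac{1+\pi}2,\qquad \beta=\kappa\,\frac{1-\pi}2,
$$
so that
\begin{equation}
\label{eq:sum and difference}
\alpha+\beta=\kappa,\qquad \alpha-\beta=\kappa\pi.
\end{equation}
Let $G=\ker\beta$. This is $C(\F_{q^k})$ in~(i), and the odd part of $C(\F_q)$
in~(ii). In both cases $G$ contains $C[\kappa]$ and $H$, and $[G:H]=d$.
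Finally, define $v,w\in\F_q(C)$ by
$$
v(R)=x(\alpha R+T_1),\qquad w(R)=x(\beta R+T_1).
$$
The function $w$ is invariant under translation by $G$ and under $R\mapsto-R$.

\begin{lemma}
\label{lem:point}
There is a polynomial $D(x)$, of the form $\gamma$ or $\gamma(x-e_i)$ with
$\gamma\in\F_q^\times$, such that the elliptic curve
$$
E:\quad D(w)Y^2=(X-e_1)(X-e_2)(X-w)
$$
has a point $P$ over $\F_q(C)$ with $X(P)=v$.
\end{lemma}

\begin{proof}
Call a nonzero function on $C$ \emph{even-valued} if its order at every point
is even. If its divisor is $2\mathfrak a$, then $\mathfrak a$ is linearly
equivalent to $0$ or to some $(T_i)-(O)$. So the even-valued functions in
$\F_q(C)$, modulo squares, form a finite group $\Sigma$, represented by the
functions $\gamma$ and $\gamma(x-e_i)$.

On $C\times C$, the function $x(R_1)-x(R_2)$ has simple zeros along
$R_1=R_2$ and $R_1=-R_2$, and double poles along $R_1=O$ and $R_2=O$. We pull it
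back by $R\mapsto(\alpha R+T_1,\beta R+T_1)$. Using $2T_1=O$,
\eqref{eq:sum and difference} and $\pi^*(O)=q^k(O)$, we get
$$
\operatorname{div}(v-w)=(q^k+1)[\kappa]^*(O)-2\alpha^*(T_1)-2\beta^*(T_1).
$$
As $q$ is odd, $v-w$ is even-valued. So are the $v-e_i$, being pull-backs of
$x-e_i$. Hence so is $F=(v-e_1)(v-e_2)(v-w)$. We must find $D$ such that
$F/D(w)$ is a square.

In case~(ii), the morphism $R\mapsto\beta R+T_1$ has odd degree, so it pulls
non-squares back to non-squares. It therefore induces an injection of $\Sigma$
into itself, which must be onto. This gives $D$.

In case~(i), $F=F_1\circ[2]$, where $F_1$ is defined as $F$ is, but from
$(1\pm\pi)/2$. The same divisor computation shows that $F_1$ is even-valued.
By the duplication formula, each $(x-e_i)\circ[2]$ is a square in $\F_q(C)$.
So $F$ is a constant times a square, and we take $D$ to be this constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
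The curve $E$ is non-isotrivial, because $w$ is not constant. We first find its
reduction at a geometric point $S$ of $C$. Let $L_S$ be the completion of
$\overline{\F}_q(C)$ at $S$. Since $D(w)$ is even-valued, it is a square in
$L_S$. So over $L_S$ we may rescale $Y$ and write
\begin{equation}
\label{eq:local}
Y^2=(X-e_1)(X-e_2)(X-w).
\end{equation}
The reduction is good if $w(S)\ne e_1,e_2,\infty$, and multiplicative if
$w(S)=e_1$ or $e_2$. It is also multiplicative at a pole of $w$: the pole is
double, and the substitution $X=wX'$, $Y=w^{3/2}Y'$ gives an equation reducing
to $Y'^2=X'^2(X'-1)$.

Now let $S\in G$. Then $w-e_1$ has a double zero at $S$,
so~\eqref{eq:local} is a minimal equation whose discriminant has order $4$.
The points with nonsingular reduction form a subgroup $E^0(L_S)$, and
$$
E(L_S)/E^0(L_S)\cong\Z/4\Z,
$$
see~\cite[Chapter~VII, Proposition~2.1 and Theorem~6.1]{Sil1}. A point lies
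outside $E^0(L_S)$ exactly when its $X$-coordinate takes the value $e_1$ at $S$.
By~\eqref{eq:sum and difference}, $v(S)=x(\kappa S+T_1)$. Therefore, for
$S\in G$,
$$
P\notin E^0(L_S)\quad\Longleftrightarrow\quad S\in C[\kappa].
$$

Put $Q=\sum_{S'\in H}P^{S'}$. Since $H\cap C[\kappa]$ is trivial, for each
$S\in G$ at most one term of this sum lies outside $E^0(L_S)$. Thus
$$
Q\notin E^0(L_S)\quad\Longleftrightarrow\quad S\in H+C[\kappa].
$$
Let $S_1,\dots,S_m$ represent the $m=d/\kappa^2$ cosets of $H+C[\kappa]$ in $G$.
Then $Q^{-S_i}$ lies outside $E^0(L_{S_j})$ if and only if $i=j$. So the image
of the group generated by these $m$ points in
$\prod_jE(L_{S_j})/E^0(L_{S_j})$ is a product of $m$ nontrivial cyclic
$2$-groups. By Lemmas~\ref{lem:independent} and~\ref{lem:descend}, with
$C'=C/H$,
\begin{equation}
\label{eq:rank over C'}
\operatorname{rank}E(\F_q(C'))\ge\frac1k\left(\frac d{\kappa^2}-2\right).
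\end{equation}

It remains to pass to a rational function field. Write
$\F_q(C')=\F_q(t,\sqrt{g(t)})$ with $g$ a cubic, so that $\F_q(t)$ is the fixed
field of $R\mapsto-R$. Then $w\in\F_q(t)$, and $E$ is defined over $\F_q(t)$.
The rank in~\eqref{eq:rank over C'} is the sum of the ranks over $\F_q(t)$ of
$E$ and of its quadratic twist by $g$. One of these two curves, say $E'$, thus
has rank at least $d/(2\kappa^2k)-1$.

Over $C'$, the curve $E'$ has multiplicative reduction at the $3d$ geometric
points where $w\in\{e_1,e_2,\infty\}$, and good reduction elsewhere. Away from
its four branch points, $t:C'\to\mathbb P^1$ is an \'etale double cover, so
that part of $\mathbb P^1$ contributes at most $3d/2$ to the degree of the
conductor. At a branch point, $E'$ becomes semistable over a tame extension,
so its conductor exponent is at most $2$. The total is at most $3d/2+8$.
\end{proof}

\subsection{Curves in characteristic 2}

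\begin{proposition}
\label{prop:even}
Let $q$ be even, let $H$ be an additive subgroup of $\F_q$, let $k\ge1$, and put
$d=q^k/\#H$. There is a non-isotrivial elliptic curve over $\F_q(t)$ with
conductor of degree at most $24d$ and rank at least $d/k-3$.
\end{proposition}

\begin{proof}
Let $u$ be the coordinate on the additive group, let $G=\F_{q^k}$, and put
$$
w=u^{q^k}+u,\qquad t=\prod_{S\in H}(u+S).
$$
Then $\F_q(u)^H=\F_q(t)$, and $w$ is a polynomial of degree $d$ in $t$. The curve
$$
E:\quad Y^2+XY=X^3+w^3X^2+w^2X
$$
has discriminant $w^4$ and $j$-invariant $w^{-4}$. Its Weierstrass coefficients
satisfy $\deg_ta_i\le2di$, so its minimal discriminant has degree at most $24d$.
By Ogg's formula~\cite[Chapter~IV, Section~11]{Sil2}, so does its conductor.

Let $v=wu^{q^k+1}$ and $f=u^3+u^{-1}$. We have $v+w^3=u^3+u^{3q^k}$ and
$w^2/v=u^{-1}+u^{-q^k}$. Hence
$$
v+w^3+\frac{w^2}v=f+f^{q^k}=z^2+z,
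\quad\text{where}\quad z=f+f^2+f^4+\dots+f^{q^k/2}.
$$
So $P=(v,vz)$ lies in $E(\F_q(u))$. Put $Q=\sum_{S\in H}P^S$.

With $L=\F_{q^k}(u)$, define $\delta:E(L)\to L^\times/L^{\times2}$ by
$\delta(X,Y)=X$ for $X\ne0$, and $\delta(O)=\delta(0,0)=1$. This is a
homomorphism. Indeed, the three points of $E$ on a line $Y=aX+b$ have
$X$-coordinates with product $b^2$; and if $b=0$, one of them is $(0,0)$ and the
other two $X$-coordinates have product $w^2$. Since $q^k$ is even,
$$
\delta(Q^S)=w^{\#H}\prod_{S'\in H}(u+S+S')\qquad(S\in G).
$$
As $S$ runs over $G/H$, the products on the right are $d$ nonconstant,
squarefree, pairwise coprime polynomials. So the $\delta(Q^S)$ span a space of
dimension at least $d-1$ over $\F_2$. Lemmas~\ref{lem:independent}
and~\ref{lem:descend} now show that $E(\F_q(t))$ has rank at least $(d-3)/k$.
\end{proof}

\subsection{Subgroups of prescribed size}

\begin{lemma}
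\label{lem:order}
Let $q$ be odd and let $m\le\sqrt q/4$ be an odd positive integer. There is an
elliptic curve $C/\F_q$ with $C[2]\subset C(\F_q)$ and
$\#C(\F_q)\equiv4m\pmod{8m}$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic. By~\cite[Theorem~4.1]{Wat}, every integer $N$
with $|q+1-N|\le2\sqrt q$ and $N\not\equiv1\pmod p$ is the number of points of
an elliptic curve over $\F_q$. This interval has length at least $16m$, so it
contains two consecutive members of the class $4m$ modulo $8m$. If $p\mid m$,
both are divisible by $p$, and otherwise they are incongruent modulo $p$.
So one of them is the order of a curve $C$.

If $C[2]\not\subset C(\F_q)$, then $C$ has a rational point $S$ of order $4$, and
we replace $C$ by the isogenous curve $C/\langle2S\rangle$. On it, the images
of $S$ and of $C[2]$ give two distinct rational points of order $2$.
\end{proof}

\begin{lemma}
\label{lem:subgroup}
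Let $q$ be odd and $1\le Y\le q$. There are an elliptic curve $C/\F_q$ with
$C[2]\subset C(\F_q)$ and a subgroup $H\subset C(\F_q)$ of odd order such that
$Y/144\le\#H\le Y$.
\end{lemma}

\begin{proof}
If $Y\le144$, take $y^2=x^3-x$ and $H$ trivial. If $144<Y\le12\sqrt q$, apply
Lemma~\ref{lem:order} with the largest odd $m\le Y/48$, and take $H$ of order
$m$.

In the remaining case $Y>\max\{144,12\sqrt q\}$, let $m$ be the least odd
integer with $m\ge q/Y$. Then $m\le3q/Y\le\sqrt q/4$. Take $C$ from
Lemma~\ref{lem:order} and $H$ of order $\#C(\F_q)/(4m)$. Since
$q/2\le\#C(\F_q)\le2q$, this order lies between $Y/24$ and $Y$.
\end{proof}

\subsection{Cyclotomic factors}

For coprime odd positive integers $b$ and $U$ we have the identities
\begin{equation}
\label{eq:factor}
z^U+1=\prod_{u\mid U}\Phi_{2u}(z),\qquad
\Phi_{2b}(z^U)=\prod_{u\mid U}\Phi_{2bu}(z).
\end{equation}
In particular $\Phi_{2b}(z)$ divides $\Phi_{2b}(z^U)$. M\"obius inversion of the
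first identity gives, for $i\ge1$,
\begin{equation}
\label{eq:log}
\log_q\Phi_{2b}(q^i)=i\varphi(b)+\sum_{e\mid b}\mu(b/e)\log_q(1+q^{-ie}).
\end{equation}

Following Thompson~\cite{Tho}, we call $U$ \emph{$\varphi$-practical} if every
integer in $[0,U]$ is the sum of $\varphi(u)$ over some set of divisors $u$ of
$U$. We need two simple facts of the kind proved in~\cite{Tho}.

\begin{lemma}
\label{lem:practical}
The numbers $15\cdot7^a$, $a\ge0$, are $\varphi$-practical. If $U$ is
$\varphi$-practical, $c\le U$ and $\gcd(c,U)=1$, then $Uc$ is
$\varphi$-practical.
\end{lemma}

\begin{proof}
If $U$ is $\varphi$-practical and coprime to $c$, then the divisors of $Uc$
represent all sums $\sum_{b\mid c}n_b\varphi(b)$ with $0\le n_b\le U$. Introduce
the $b$ in increasing order. The term $b=1$ gives all of $[0,U]$, and the
represented set remains an interval as long as the next $\varphi(b)$ does not
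exceed its length. This holds if $c\le U$. It also holds if $U=15$ and $c=7^a$,
since $\varphi(7^i)\le15\cdot7^{i-1}$. The divisors of $15$ give the values
$1,2,4,8$, so $15$ is $\varphi$-practical.
\end{proof}

\section{Proof of Theorem~\ref{thm:Uniform}}

For the upper bound, take $K=1+\lfloor2\log_qn\rfloor$ in
Lemma~\ref{lem:upper}. Then $q^{(K-1)/2}\le n$ and $K\ge(1+\log_qn)/2$, so we
may take $c_2=44$.

For the lower bound, let $n\ge1000$ and $z=n/1000$. Let $k$ be the least
positive integer with $q^k\ge z$, and put $Y=q^k/z$. Then
$$
k\le1+\log_qn\qquad\text{and}\qquad1\le Y\le q.
$$

If $q$ is odd, take $C$ and $H$ from Lemma~\ref{lem:subgroup}. Hasse's bound
gives $q^k/6\le\#C(\F_{q^k})\le3q^k$, so $d=\#C(\F_{q^k})/\#H$ satisfies
$z/6\le d\le432z$. Thus $3d/2+8\le n$, and Proposition~\ref{prop:odd}(i) gives
$r_q(n)\ge z/(48k)-1$.

If $q$ is even, take an additive subgroup $H\subset\F_q$ with $Y/2<\#H\le Y$.
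Then $d=q^k/\#H$ satisfies $z\le d<2z$. Thus $24d\le n$, and
Proposition~\ref{prop:even} gives $r_q(n)\ge z/k-3$.

In either case
$$
r_q(n)\ge\frac{n}{48000(1+\log_qn)}-3.
$$
As $q\ge2$, the first term on the right tends to infinity with $n$, uniformly
in $q$. This proves~\eqref{eq:order}.

Finally, suppose that $n\ge10$ and that $q\ge8n^2$ is odd. Let $d$ be the
largest odd integer not exceeding $2(n-8)/3$. Then $1\le d\le\sqrt q/4$, so
Lemma~\ref{lem:order} provides a curve $C$ with rational $2$-torsion for which
$\#C(\F_q)/(4d)$ is an odd integer. We apply Proposition~\ref{prop:odd}(ii)
with a subgroup $H$ of this order. Since $3d/2+8\le n$ and $d>2(n-8)/3-2$, we
obtain
$$
r_q(n)\ge\frac d2-1>\frac n3-5,
$$
which is~\eqref{eq:third}.

\section{Proof of Theorem~\ref{thm:Asymptotic}}
\label{sec:Asymptotic}

For large $n$, Lemma~\ref{lem:upper} with $K=\lfloor2\log_q(n/\log n)\rfloor$
gives
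$$
r_q(n)\le\frac n{2\log_qn}\left(1+O\left(\frac{\log\log n}{\log n}\right)\right),
$$
so only the lower bound needs proof. We may assume that $1/\eps$ is an integer
with $1/\eps\ge10$. We show that for every sufficiently large real $W$ there
are positive integers $k$ and $d$ with
\begin{equation}
\label{eq:goal}
d\mid q^k+1,\qquad W\le k\le W+W^{3\eps},\qquad \log_qd=W+O(1/W).
\end{equation}

This suffices. Take $W=\log_qn-c_0/\log n$ with a sufficiently large constant
$c_0$. Then $d+3\le n$ and $d=n(1+O(1/\log n))$. Each $e\mid d$ has
$\ell_q(e)\le2k$, so by~\eqref{eq:Ulmer rank} the curve~\eqref{eq:Ulmer curve}
has rank at least
$$
\frac d{2k}+O(1)=\frac n{2\log_qn}\left(1+O\left((\log n)^{3\eps-1}\right)\right).
$$
As $\eps$ can be taken arbitrarily small, the theorem follows.

To prove~\eqref{eq:goal}, we remove from $q^k+1$ a product of cyclotomic factors
whose logarithm to base $q$ is very close to $k-W$. Let $h$ be the least prime
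with $q^{h^2}\ge W^2$, so that $h^2\asymp\log W$. One group of factors will
fix the logarithm modulo $h^2$, and a second will supply the missing multiple
of $h^2$.

\medskip
\noindent\emph{Choice of parameters.}
Let $A$ be the product of the odd primes up to $h$, so that $\log A\ll h$. Put
$$
\cI=\{1\}\cup\{jh:\ 1\le j\le h,\ j\text{ odd and squarefree}\},
\qquad \eta_i=\log_q(1+q^{-i}).
$$
Every member of $\cI$ divides $hA$, and the largest is $h^2$. The number of odd
squarefree integers up to $z$ is $4z/\pi^2+O(\sqrt z)$, so consecutive members
$i'<i$ of $\cI$ differ by $O(h^{3/2})$. Also $\eta_{i'}/\eta_i\le2q^{i-i'}$.
The greedy algorithm therefore writes any $\theta\in[0,h^2)$ as
\begin{equation}
\label{eq:greedy}
\theta=\sum_{i\in\cI}n_i\eta_i+O(W^{-2}),
\end{equation}
with integers $n_i\ge0$ whose sum is at most $\exp(O(h^{3/2}))$. Fix an even
positive integer $s\ll h^{3/2}$ such that this sum is at most $2^{s-1}$ for every
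$\theta$.

Let $Z=\exp(h^{1/4})$. Since $h^2=(\log Z)^8$, the Siegel--Walfisz theorem
provides $s$ distinct primes in $(Z,2Z]$ that are congruent to $1$ modulo $h^2$.
Let $B$ be their product. Then $\log B\ll h^{7/4}$, and so for large $W$,
$$
AB=W^{o(1)},\qquad \gcd(A,B)=1,\qquad \mu(B)=1,\qquad \varphi(B)\ge3B/4.
$$

Put $Y=W^\eps$, and let $a$ be least with $7^a\ge5ABY$. For an integer
$j\in(Y,2Y]$, to be chosen next, define
$$
U=7^aA(2ABj+1),\qquad M=h^2UB.
$$
Then $M$ is odd, $M=W^{2\eps+o(1)}$, and $\gcd(hU,B)=1$. By
Lemma~\ref{lem:practical}, $U$ is $\varphi$-practical: start from
$15\cdot7^{a+1}$, multiply by the primes from $11$ to $h$ in turn, and then by
$2ABj+1$.

\medskip
\noindent\emph{Choice of $k$.}
We have $W/(2M)=f(j)$, where
$$
f(z)=\frac{\xi}{z+1/(2AB)},\qquad
\xi=\frac W{4h^27^aA^2B^2}=Y^{\nu+o(1)},\qquad \nu=\frac1\eps-1.
$$
On $[Y,2Y]$ we have $|f^{(\nu)}(z)|\asymp\lambda$, where
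$\lambda=\xi Y^{-\nu-1}=Y^{-1+o(1)}$. Put $J=2^{\nu-1}$. For each fixed integer
$g\ne0$, van der Corput's estimate~\cite[Theorem~5.13]{Tit} gives
$$
\sum_{Y<j\le2Y}e^{2\pi igf(j)}
\ll_g Y\lambda^{1/(2J-2)}+Y^{1-2/J}\lambda^{-1/(2J-2)}=o(Y).
$$
By Weyl's criterion, for large $W$ we can choose $j$ with
$1/6\le\{W/(2M)\}\le1/3$. Let
$$
k=M\left(2\left\lfloor\frac W{2M}\right\rfloor+1\right).
$$
Then $q^M+1$ divides $q^k+1$, and
\begin{equation}
\label{eq:window}
M/3\le k-W\le2M/3.
\end{equation}
In particular $k$ lies in the range required in~\eqref{eq:goal}.

\medskip
\noindent\emph{Choice of $d$.}
By~\eqref{eq:factor},
$$
q^M+1=\prod_{b\mid B}F_b,\qquad\text{where}\quad F_b=\Phi_{2b}(q^{h^2U}).
$$
Let $\theta\in[0,h^2)$ be such that $k-W+\theta$ is an integer multiple of $h^2$,
and expand $\theta$ as in~\eqref{eq:greedy}. There are $2^{s-1}$ divisors $b$ of
$B$ with $\mu(b)=-1$. Select $\sum_in_i$ of them, and attach to each an exponent
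$i(b)\in\cI$, using each $i$ exactly $n_i$ times. Let
$$
m_1=\prod_{b\text{ selected}}\Phi_{2b}(q^{i(b)}).
$$
Since $h^2U/i(b)$ is an odd integer coprime to $b$, the factor indexed by $b$
divides $F_b$. Every prime factor of $b$ exceeds $h^2$, so~\eqref{eq:log} gives
$$
\log_q\Phi_{2b}(q^{i(b)})=i(b)\varphi(b)-\eta_{i(b)}+O(W^{-2}).
$$
Here $h^2\mid\varphi(b)$, the sum of the $i(b)\varphi(b)$ is at most $h^2B$, and
there are fewer than $W$ factors. Hence
\begin{equation}
\label{eq:m1}
\log_qm_1=h^2I-\theta+O(1/W)
\end{equation}
for some integer $I$ with $0\le I\le B$.

The factors $F_1$ and $F_B$ are still unused. By~\eqref{eq:window}, the integer
$N=(k-W+\theta)/h^2-I$ satisfies
$$
0\le\frac{UB}3-B\le N\le\frac{2UB}3+1\le U\varphi(B).
$$
As $\varphi(B)\le U$, we can write $N=N_1+\varphi(B)N_B$ with integers
$N_1,N_B\in[0,U]$. Since $U$ is $\varphi$-practical, for $b\in\{1,B\}$ there is
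a set $\mathcal D_b$ of divisors of $U$ with
$\sum_{u\in\mathcal D_b}\varphi(u)=N_b$. By~\eqref{eq:factor}, the number
$$
m_2=\prod_{b\in\{1,B\}}\ \prod_{u\in\mathcal D_b}\Phi_{2bu}(q^{h^2})
$$
divides $F_1F_B$. It has fewer than $W$ factors, and by~\eqref{eq:log} each has
logarithm $h^2\varphi(b)\varphi(u)+O(W^{-2})$ to base $q$. Thus
\begin{equation}
\label{eq:m2}
\log_qm_2=h^2N+O(1/W).
\end{equation}

Now $m_1m_2$ divides $q^M+1$, and hence $q^k+1$. Adding~\eqref{eq:m1}
and~\eqref{eq:m2} gives $\log_q(m_1m_2)=k-W+O(1/W)$. So
$d=(q^k+1)/(m_1m_2)$ satisfies~\eqref{eq:goal}, and the proof is complete.

\end{document}
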